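\documentclass[3p,times]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{frontmatter}

\title{Overlapping formation times in Monte Carlo simulations of jet quenching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monte Carlo models of jet quenching treat successive medium-induced splittings
as independent or correlate them heuristically. The correction due to
overlapping formation times has been calculated, but it contains a $1\to3$ rate
that is negative in part of phase space. It is shown here that this sign depends
on a convention, namely the time assigned to a splitting. Delaying each
splitting by a multiple of the parent's formation time makes the rate
non-negative, and the smallest sufficient delay is identified. The outcome is a
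memoryless shower with unit event weights. Under two bounds on the input rates,
it reproduces the next-to-leading order rate equation for all smooth
multi-gluon observables above a resolution scale, with an error
$O(\alpha_s^2)$ that is uniform in the soft cut-off. At fixed cut-off the
construction extends to any order in $\alpha_s$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A Monte Carlo (MC) shower is a rule for turning rates into events. It can
represent a calculation with unit weights only after the calculation has been
written in terms of probabilities. For jet quenching the difficulty lies in the
quantum interference known as the LPM effect~\cite{BDMPS,Zakharov}. The
interference within a single emission was given a probabilistic form
in~\cite{ZSW1,ZSW2}, and the review~\cite{Zapp} describes how this enters
\textsc{Jewel} and how other generators proceed. Interference \emph{between}
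emissions is the next step. It is suppressed by one power of $\alpha_s$ and has
been calculated for gluons in a thick medium~\cite{AI,ACI,AGI1,AGI2}. Arnold,
Chang and Iqbal noted that a positive correction could simply be added to a
generator as a $1\to3$ splitting. They found that it is negative when one gluon
is soft, and left its implementation open~\cite{ACI}.

The present paper supplies an implementation. The calculated rates are taken as
input, and the task is to find a process with non-negative probabilities that
makes the same predictions to a proven accuracy.

\section{General considerations}

Consider a gluon of energy $E_0$ in a thick, homogeneous medium, at large $N_c$
and in the $\hat q$ approximation. Energies are measured in units of $E_0$, and
\begin{equation}
 \eps=\frac{C_A\alpha_s}{\pi},\qquad \tau=\eps\,t\,\sqrt{\hat q/E_0}
\end{equation}
serve as coupling and time. A gluon of energy $E$ then undergoes a hard
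splitting after a time of order $\sqrt E$, while the splitting itself lasts a
time of order $\eps\sqrt E$. Up to next-to-leading order (NLO) the shower has
three ingredients~\cite{AEI}.
\begin{description}
 \item[leading order:] A gluon splits into fractions $y$ and $1-y$ at the rate
 $\frac12E^{-1/2}k(y)\,\dd y$, where
 \begin{equation}
  k(y)=\frac{f(y)}{[y(1-y)]^{3/2}},\qquad f(y)=(1-y+y^2)^{5/2}.
 \end{equation}
 \item[real correction:] A gluon splits into fractions $z=(z_1,z_2,z_3)$, with
 $z_1+z_2+z_3=1$, at the rate $\eps E^{-1/2}R(z)\,\dd z_2\dd z_3/3!$. The
 function $R$ is symmetric. It is the difference between the full double
 splitting and two independent splittings, and can have either sign. According
 to eq.~(1.2) of~\cite{ACI},
 \begin{equation}\label{eq:soft}
  R\simeq-0.895\,z_2^{-1}z_3^{-3/2}\qquad\text{for } z_3\ll z_2\ll1 .
 \end{equation}
 \item[virtual correction:] The $1\to2$ rate receives a loop correction. Its
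 power-like soft divergences cancel against those of $R$ in the net rate for
 producing a daughter with fraction $x$. The remaining logarithms are absorbed
 into $\hat q$ (eqs.~(3.13) and (3.14) of~\cite{AEI}). The resulting finite NLO
 net rate is written $\eps E^{-1/2}n(E,x)$.
\end{description}

\subsection*{Observables and operators}

A state is a finite list of energies $E_i$ with $\sum_iE_i\le1$. Fix a
resolution $0<\lambda<1$ and call a gluon resolved if $E_i>\lambda$. There are
never more than $1/\lambda$ resolved gluons. An \emph{observable} $F$ is a
symmetric function of the state that does not change when an unresolved gluon is
added or removed. Let $\|F\|_m$ be the supremum, over all states, of the moduli
of $F$ and its partial derivatives $\partial/\partial E_i$ up to order $m$.
These derivatives are taken to be continuous. Examples are
$F=\exp[-\sum_i\phi(E_i)]$ with smooth $\phi$ vanishing below $\lambda$. They
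determine the joint distribution of all resolved energies. Arbitrarily soft
emissions still affect $F$, because they take energy from the resolved gluons.

Let $J_i(y)F$ be $F$ evaluated with $E_i$ replaced by the pair
$yE_i,(1-y)E_i$, and set $\Delta_i(y)=J_i(y)-1$. For a weight $g$ that is
symmetric under $y\to1-y$ define
\begin{align}
 G_i[g]&=\frac12\int_0^1\!\dd y\,k(y)\,g(y)\,\Delta_i(y),\qquad
 L_0=\sum_iE_i^{-1/2}G_i[1],\qquad S=\sum_iG_i[1],\label{eq:G}\\
 \cH[g]&=\sum_iE_i^{-1/2}\int_0^1\!\dd w\,k(w)\,(w^{-1/2}-1)\,
 J_i(w)\,G_{i'}[g(w,\cdot)],\label{eq:Hop}
\end{align}
where $i'$ is the daughter with energy $wE_i$. In a product of operators, time
runs from left to right. The leading order expectation value of $F$ is
$(e^{\tau L_0}F)(1)$, the argument denoting a single gluon of unit energy.

The operator $\cH$ describes two successive splittings with
$z=(1-w,wy,w(1-y))$. Since $\dd z_2\dd z_3=w\,\dd w\,\dd y$, one has for any
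symmetric function $\Phi$
\begin{equation}\label{eq:jac}
 \int_0^1\!\dd w\,k(w)(w^{-1/2}-1)\,\frac12\int_0^1\!\dd y\,k(y)\,\Phi(z)
 =\frac1{3!}\int\!\dd z_2\dd z_3\,H(z)\,\Phi(z),
\end{equation}
with
\begin{equation}\label{eq:H}
 H(z)=(z_1z_2z_3)^{-3/2}\sum_{i=1}^3 f(z_i)\,
 f\!\left(\frac{z_j}{1-z_i}\right)\left(1-\sqrt{1-z_i}\right),
\end{equation}
where $j$ is either of the two indices other than $i$. Now $f^2\ge(3/4)^5$
holds also for a product of two values of $f$, and by convexity
$\sum_i(1-\sqrt{1-z_i})\ge3(1-\sqrt{2/3})$. Hence
\begin{equation}\label{eq:Hbound}
 H(z)\ge0.1306\,(z_1z_2z_3)^{-3/2}.
\end{equation}

\subsection*{The NLO prediction}

Put $\rho=R/H$, regarded as a function of $z$ or of $(w,y)$. By
(\ref{eq:jac}), the real correction can be distributed over two-step histories
with weight $\rho$. Adding and subtracting the intermediate two-gluon state
brings the NLO term of the rate equation into the form $\eps L_1$ with
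\begin{equation}\label{eq:L1}
 L_1=\sum_iE_i^{-1/2}G_i[b(E_i,\cdot)]+\cH[\rho].
\end{equation}
Here $kb$ is the virtual correction plus the real correction integrated over the
second splitting, so $b$ is symmetric under $y\to1-y$. It can be expressed
through the net rate. Acting on $\sum_i\phi(E_i)$ for a single gluon, $L_1$ has
to give $E^{-1/2}\int\dd x\,n\,[\phi(xE)-x\phi(E)]$, and therefore
\begin{equation}\label{eq:b}
 k(x)\,b(E,x)=n(E,x)-\int_0^1\!\dd w\,k(w)(w^{-1/2}-1)\int_0^1\!\dd y\,k(y)\,
 \rho(w,y)\,\bigl[\delta(x-wy)-y\,\delta(x-w)\bigr].
\end{equation}
Only two properties of the input will be used.
\begin{description}
 \item[(A1)] $(z_1z_2z_3)^{3/2}R(z)$ is bounded. By (\ref{eq:Hbound}), $\rho$
 is then bounded.
 \item[(A2)] For $\lambda\le E\le1$, $b(E,y)$ and its first two
 $E$-derivatives are continuous in $E$ and bounded in modulus by a function
 $B(y)$ with $\int_0^1\dd y\,k(y)\,y(1-y)\,B(y)^2<\infty$.
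\end{description}
These are assumptions and are not derived here from the diagrams. (A1) is weaker
than boundedness of $z_2z_3^{3/2}R$ for $z_1\ge z_2\ge z_3$, which is what the
numerical results of~\cite{ACI} show. (A2) admits any power of logarithms at the
end points, and even powers weaker than $[y(1-y)]^{-1/4}$. It also admits the
logarithms of $E$ that arise from fixed renormalisation and factorisation
scales.

To have finite rates, the factors $k$ in (\ref{eq:G}) and (\ref{eq:Hop}) are set
to zero outside $[\eta,1-\eta]$, where $0<\eta\le\lambda$. The functions $\rho$
and $b$ are left unchanged. The NLO prediction is the solution of the rate
equation to first order in $\eps$,
\begin{equation}\label{eq:Z}
 Z_\eta(\tau)=\bigl(P_\tau F+\eps\,Q_\tau F\bigr)(1),\qquad
 P_\tau=e^{\tau L_0},\qquad
 Q_\tau=\int_0^\tau\!\dd u\,P_{\tau-u}L_1P_u .
\end{equation}

\section{A shower with delayed splittings}

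The time at which a splitting happens is defined only up to a formation
time~\cite{CHG}. Suppose that every splitting is recorded later by
$c\eps\sqrt E$, where $E$ is the energy of the parent and $c\ge0$. A daughter
has less energy and is delayed less. If it splits soon enough, its splitting
would be recorded before the one that created it, and the two must be merged
into a single $1\to3$ splitting. This adds a positive term to the $1\to3$ rate,
which can compensate the negative part of $R$.

In terms of operators, the change of convention is a conjugation with
$e^{c\eps S}$. It replaces $L_1$ by $L_1+c[S,L_0]$. In the commutator, the terms
in which two different gluons split cancel, and so do the terms in which the
first step is a loss term. What remains is a splitting followed by the splitting
of a daughter. This carries a factor $(wE)^{-1/2}$ in $SL_0$ and a factor
$E^{-1/2}$ in $L_0S$. Thus, for every $\eta$,
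\begin{equation}\label{eq:comm}
 [S,L_0]=\cH[1],\qquad
 L_1^c\equiv L_1+c[S,L_0]=\sum_iE_i^{-1/2}G_i[b]+\cH[c+\rho].
\end{equation}
The new $1\to3$ rate is $R+cH$. It is non-negative when $c$ is at least
\begin{equation}
 c_*=\operatorname*{ess\,sup}_z\,\max\bigl(-R(z)/H(z),\,0\bigr).
\end{equation}
This number is finite by (A1), and it is positive in QCD by (\ref{eq:soft}).

Positivity of $R+cH$ is not yet enough. The integral of this rate diverges like
$\eta^{-1/2}$, and it has to be subtracted from the exclusive $1\to2$ rate,
which becomes negative for small $\eta$. The second splitting is therefore
exponentiated. For $c\ge c_*$ this gives the following algorithm.
\begin{description}
 \item[start:] The evolution of the initial gluon begins at time $c\eps$.
 \item[splitting:] Each gluon splits independently at the rate
 $\frac12E^{-1/2}k(w)\,\beta\,\dd w$, with $\beta=\max(1+\eps b(E,w),0)$.
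 \item[instantaneous cascade:] Immediately afterwards, the daughter with
 fraction $w$ is evolved for an auxiliary time
 $\theta(w)=\eps\,(w^{-1/2}-1)$, while the clock stands still. During this step
 the daughter and all its descendants split at the energy-independent rate
 $\frac12k(y)\,[c+\rho(w,y)]\,\dd y$, with $w$ held fixed. The other daughter
 is treated in the same way with $w\to1-w$.
 \item[end:] At time $\tau$ all gluons undergo one more instantaneous cascade,
 with rate $\frac12k(y)\,\dd y$ and auxiliary time $c\eps$.
\end{description}
Unresolved gluons can be discarded at any stage. All rates are non-negative,
every step conserves energy, and every event has weight one. No information
other than the energies is carried from one splitting to the next.

\begin{theorem}\label{thm:nlo}
Assume (A1) and (A2), and fix $\lambda$ and $\tau>0$.

(i) Let $c\ge c_*$ and $0<\eps\le1$ with $c\eps\le\tau$. For every observable,
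the mean $\langle F\rangle$ over the events of the algorithm satisfies
\begin{equation}\label{eq:main}
 \bigl|\langle F\rangle-Z_\eta(\tau)\bigr|\le C\,\eps^2\,\|F\|_3 ,
\end{equation}
where $C$ does not depend on $\eps$, $\eta$ or $F$.

(ii) The limit $Z_0=\lim_{\eta\to0}Z_\eta$ exists. For $\eta\le\eps^4$,
(\ref{eq:main}) holds with $Z_0$ in place of $Z_\eta$.

(iii) Let $0\le c<c_*$. No Markov shower with non-negative rates has a generator
that equals the cut-off-free operator $L_0+\eps L_1^c+o(\eps)$ on all smooth
observables, at all resolutions. In particular, a delay is necessary in QCD.
\end{theorem}

The delay need not be long. Let $M$ be the supremum of $-z_2z_3^{3/2}R$ for
$z_1\ge z_2\ge z_3$. Since $z_1^{3/2}z_2^{1/2}\le3\sqrt3/16$, the bound
(\ref{eq:Hbound}) gives $c_*\le2.5\,M$. The numerical results of~\cite{ACI}
indicate that $M$ is of order one. A few formation times $\sqrt{E/\hat q}$ are
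then sufficient.

The proof takes up the rest of this section. The symbol $\lesssim$ denotes an
inequality up to a constant that is independent of $\eps$, $\eta$ and $F$.

\subsection*{Soft emissions}

A gluon of zero energy can be dropped from the argument of $F$. For
$y\le\frac12$ one therefore has
\begin{equation}
 \Delta_i(y)F=\int_0^y\!\dd y'\,E_i\,J_i(y')\,(\partial_a-\partial_b)F ,
\end{equation}
where $\partial_a$ and $\partial_b$ act on the energies of the two daughters.
Differentiating, and using the symmetry $y\to1-y$, gives
\begin{equation}\label{eq:delta}
 \|\Delta_i(y)F\|_m\lesssim y(1-y)\,\|F\|_{m+1}.
\end{equation}
The factor $y(1-y)$ makes $k(y)$ integrable. By (A2) and the Cauchy--Schwarz
inequality it also makes $k(y)B(y)$ integrable. Moreover, $\Delta_i(y)F=0$ if
gluon $i$ is unresolved. Each sum over $i$ thus has at most $1/\lambda$ terms,
and in each of them $E_i^{-1/2}$ and its derivatives are bounded. For the same
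reason only $w>\lambda$ contributes to (\ref{eq:Hop}), and there
\begin{equation}\label{eq:theta}
 w^{-1/2}-1\le\lambda^{-3/2}\,w(1-w).
\end{equation}
Consequently
\begin{equation}\label{eq:ops}
 \|OF\|_m\lesssim\|F\|_{m+1}\qquad\text{for }O=L_0,\ S,\ L_1,\ L_1^c
 \text{ and }m\le2 .
\end{equation}
Symmetry of $F$ between different gluons was not needed here. The estimates also
hold if the gluons carry labels that are inherited by their daughters.

\subsection*{Smoothness at leading order}

The leading order evolution preserves smoothness uniformly in $\eta$:
\begin{equation}\label{eq:smooth}
 \|P_sF\|_m\lesssim\|F\|_m\qquad(0\le s\le\tau,\ m\le3).
\end{equation}
To see this, note that
$\partial_iJ_i(y)F=J_i(y)\,[y\partial_a+(1-y)\partial_b]F$ is a convex
combination of derivatives, so that $\|J_i(y)F\|_m\le\|F\|_m$. Take $h$ smaller
than the inverse of the largest total splitting rate of the resolved gluons.
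Apply a derivative of order at most $m$ to $F+hL_0F$. The terms in which no
factor $E_i^{-1/2}$ is differentiated form a convex combination of derivatives
of $F$ and of $J_i(y)F$, and are bounded by $\|F\|_m$. The other terms contain
at most $m-1$ derivatives of $G_i[1]F$, and are $\lesssim h\|F\|_m$ by
(\ref{eq:delta}). Hence $\|(1+hL_0)F\|_m\le(1+C'h)\|F\|_m$ with $C'$ independent
of $\eta$. At fixed $\eta$ the operator $L_0$ is bounded in this norm, so
$P_s=\lim_{l\to\infty}(1+sL_0/l)^l$, and (\ref{eq:smooth}) follows.

\subsection*{The generator of the algorithm}

After a splitting, label each gluon as a spectator or as a descendant of the
first or the second daughter. The two instantaneous cascades together act as
$e^X$, where
\begin{equation}
 X=\theta(w)\sum_{j\in\text{first}}G_j[c+\rho(w,\cdot)]
  +\theta(1-w)\sum_{j\in\text{second}}G_j[c+\rho(1-w,\cdot)] .
\end{equation}
The evolution between start and end thus has the generator
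\begin{equation}\label{eq:A}
 A=\sum_iE_i^{-1/2}\,\frac12\int_0^1\!\dd w\,k(w)\,\beta\,
 \bigl[J_i(w)\,e^X-1\bigr],
\end{equation}
and $\langle F\rangle=(e^{(\tau-c\eps)A}e^{c\eps S}F)(1)$. The operators $X$,
$S$ and $A$ have non-negative rates, so their exponentials do not increase
$\|\cdot\|_0$.

A daughter with fraction below $\lambda$ has only unresolved descendants, and
its term in $X$ can be omitted. Then (\ref{eq:delta}) and (\ref{eq:theta}) give
$\|XF\|_m\lesssim\eps\,w(1-w)\|F\|_{m+1}$. Taylor's formula yields
\begin{equation}\label{eq:taylor}
 \|(e^X-1-X)F\|_0\le\tfrac12\|X^2F\|_0\lesssim\eps^2w(1-w)\,\|F\|_2 .
\end{equation}
Write $\beta=1+\eps b+r$. Then $0\le r\le\eps^2B^2/4$ and
$|\beta-1|\le\eps B$. The integrand of (\ref{eq:A}) decomposes as
\begin{equation}
 \beta\,(J_ie^X-1)=(1+\eps b)\Delta_i+J_iX
 +\bigl\{\,r\Delta_i+(\beta-1)J_iX+\beta J_i(e^X-1-X)\bigr\}.
\end{equation}
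The first term gives $L_0$ and the $b$-term of $\eps L_1^c$. By the symmetry
$w\to1-w$, the second gives $\eps\cH[c+\rho]$. Applied to $F$, the term in braces
is $\lesssim\eps^2(1+B^2)\,w(1-w)\|F\|_2$, which is integrable against $k(w)$ by
(A2). Together with (\ref{eq:ops}) this shows that
\begin{equation}\label{eq:gen}
 \|(A-L_0-\eps L_1^c)F\|_0\lesssim\eps^2\|F\|_2,\qquad
 \|(A-L_0)F\|_0\lesssim\eps\,\|F\|_2 .
\end{equation}

\subsection*{Proof of the theorem}

Normalise $\|F\|_3=1$. Let $Q^c_s$ be defined like $Q_s$, with $L_1^c$ in place
of $L_1$. By (\ref{eq:ops}) and (\ref{eq:smooth}), $\|Q_s^cF\|_2\lesssim1$. The
function $W_s=P_sF+\eps Q^c_sF$ satisfies $W_0=F$ and
\begin{equation}
 \partial_sW_s-AW_s=-(A-L_0-\eps L_1^c)P_sF-\eps\,(A-L_0)Q^c_sF .
\end{equation}
By (\ref{eq:gen}) the right-hand side is $O(\eps^2)$ in $\|\cdot\|_0$. Since
$e^{sA}$ is a contraction, Duhamel's formula gives $e^{sA}F=W_s+O(\eps^2)$. The
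same argument at lowest order gives $e^{sA}SF=P_sSF+O(\eps)$. The commutator in
$Q_s^c$ is a total derivative,
\begin{equation}
 \int_0^s\!\dd u\,P_{s-u}[S,L_0]P_u
 =\int_0^s\!\dd u\,\partial_u\bigl(P_{s-u}SP_u\bigr)=SP_s-P_sS .
\end{equation}
Finally, $e^{c\eps S}F=F+c\eps SF+O(\eps^2)$, as in (\ref{eq:taylor}). In the
combination of these results the terms $P_sSF$ cancel, leaving
\begin{equation}\label{eq:almost}
 e^{sA}e^{c\eps S}F=P_sF+c\eps\,SP_sF+\eps\,Q_sF+O(\eps^2).
\end{equation}
On a single gluon of unit energy $S$ and $L_0$ coincide, so the second term
equals $c\eps\,\partial_sP_sF$ there. Both $\partial_s^2P_sF=L_0^2P_sF$ and
$\partial_sQ_sF=L_0Q_sF+L_1P_sF$ are $\lesssim1$. For $s=\tau-c\eps$ the
right-hand side of (\ref{eq:almost}) is therefore $Z_\eta(\tau)+O(\eps^2)$. This
proves (i).

For (ii), let a prime denote a smaller cut-off $\eta'<\eta$. The integral of
$k(y)\,y(1-y)$ over the omitted regions is $\lesssim\eta^{1/2}$. With an extra
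factor $B$ it is $\lesssim\eta^{1/4}$, by the Cauchy--Schwarz inequality. Hence,
for any observable $U$,
\begin{equation}
 \|(L_0-L_0')U\|_m\lesssim\eta^{1/2}\|U\|_{m+1},\qquad
 \|(L_1-L_1')U\|_0\lesssim\eta^{1/4}\|U\|_1 .
\end{equation}
Duhamel's formula and (\ref{eq:smooth}) give
$\|(P_s-P_s')U\|_m\lesssim\eta^{1/2}\|U\|_{m+1}$ for $m\le1$. Replacing the
three factors in $Q_\tau$ one at a time, one finds
$|Z_\eta-Z_{\eta'}|\lesssim\eta^{1/2}+\eps\eta^{1/4}$. The limit thus exists,
and it differs from $Z_\eta$ by $O(\eps^2)$ when $\eta\le\eps^4$.

For (iii), take $F=\sum_{i<j<l}\phi(E_i,E_j,E_l)$, where $\phi\ge0$ is smooth
and symmetric and vanishes if any argument is below $\lambda$. This observable is
non-negative and vanishes on states with one or two gluons. A generator with
non-negative rates, applied to $F$ and evaluated on a single gluon, gives a
non-negative number. On the other hand,
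\begin{equation}
 \bigl[(L_0+\eps L_1^c)F\bigr](1)
 =\frac{\eps}{3!}\int\!\dd z_2\dd z_3\,(R+cH)\,\phi .
\end{equation}
If $c<c_*$, then $R+cH<0$ on a set of positive measure, and $\lambda$ and $\phi$
can be chosen to make the integral negative. This is a contradiction for small
$\eps$, and the proof is complete.

\smallskip

The moments of the energy deposition provide an independent check of the sign
and size of the delay. At leading order they obey
$\langle\tau^l\rangle=l\langle\tau^{l-1}\rangle/\psi(1+l/2)$ with
$\psi(a)=\int\dd x\,k(x)(x-x^a)$, cf.~\cite{AEI}. The term $c\eps\cH[1]$ changes
$\psi(a)$ by $c\eps\,\psi(a)[\psi(a)-\psi(a-\frac12)]$. Since $\psi(1)=0$, the
changes in the recursion telescope to
$\delta\langle\tau^l\rangle=-c\eps\,l\langle\tau^{l-1}\rangle$. This is a rigid
shift by $-c\eps$, which the late start of the algorithm undoes.

\section{Higher orders}

Overlaps of three or more splittings lead to signed $1\to4$ and higher rates.
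When the cut-off is kept fixed, a delay also removes these signs. Neither scale
invariance nor smoothness is needed, and several parton species are allowed.

Let $L=\sum_{j=0}^N\eps^jL_j$. Each $L_j$ is now a sum over partons of
energy-conserving splittings $1\to m+1$, with $1\le m\le j+1$ and signed rates
$r_{jm}$, together with the corresponding loss terms. The assumptions are as
follows.
\begin{description}
 \item[(B1)] The leading order rate $r_{01}$ is non-negative, its integral is
 bounded uniformly in $0<E\le1$, and both daughters have fractions of at least
 $\eta>0$.
 \item[(B2)] $|r_{jm}|\le\text{const}\cdot\sigma_m$. Here $\sigma_m$ is the
 measure on $(m+1)$-parton states obtained by multiplying $m$ successive leading
 order rates and summing over all time-ordered histories.
\end{description}
Assumption (B2) says that overlap corrections populate only the phase space
that independent splittings can reach.

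\begin{theorem}\label{thm:all}
Assume (B1) and (B2), and fix $N$, $\eta$, $\lambda$ and $\tau>0$. For every
sufficiently large $c$ and all sufficiently small $\eps$ there are a Markov
shower $A_N$, with non-negative rates for $1\to2,\dots,1\to N+2$ splittings, and
a final branching step $T_N$ with non-negative probabilities, such that for
every bounded observable
\begin{equation}
 \Bigl|\bigl(e^{\tau L}F\bigr)(1)-\bigl(e^{(\tau-c\eps)A_N}T_NF\bigr)(1)\Bigr|
 \le C\,\eps^{N+1}\,\|F\|_0 .
\end{equation}
The constant $C$ is independent of $\eps$ and $F$, but may depend on $\eta$.
\end{theorem}

\subsection*{Construction}

Put $d(E)=c\eps\sqrt E$. Let $T$ be the operator that evolves each parton of a
state independently with $L$, for its own time $d(E_i)$. Only resolved partons
matter, so $L$ and $T$ are bounded on observables. Moreover, $T=1+O(\eps)$ is
analytic in $\eps$ and invertible for small $\eps$. Define
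$\tilde A=TLT^{-1}$. On the initial parton $T$ acts as $e^{c\eps L}$, which
gives the exact identity
\begin{equation}\label{eq:exact}
 \bigl(e^{\tau L}F\bigr)(1)=\bigl(Te^{(\tau-c\eps)L}F\bigr)(1)
 =\bigl(e^{(\tau-c\eps)\tilde A}\,TF\bigr)(1).
\end{equation}
The operator $\tilde A$ is again a sum over partons. Indeed, on products
$F=\prod_iu(E_i)$ the operator $T$ acts as a change of the function $u$, and $L$
acts as a first-order derivative with respect to $u$. A first-order derivative
remains one under a change of variables.

Let $A_N$ be $\tilde A$ truncated after order $\eps^N$. Let $T_N$ be obtained by
the same truncation of the one-parton kernel of $T$. Both truncations preserve
total probability, and both change the operators by $O(\eps^{N+1})$ in norm. The
error bound then follows from (\ref{eq:exact}). It remains to prove positivity
for a resolved parent.

\subsection*{Positivity}

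Each factor $d\,\eps^jL_j$ in $T$ is of order $c\,\eps^{j+1}$ and adds at most
$j+1$ partons. In $T$ and in $T^{-1}=\sum_l(1-T)^l$, the term of order $\eps^p$
therefore adds at most $p$ partons. In $\tilde A$ it adds at most $p+1$. In all
three cases this term is a polynomial in $c$ of degree at most $p$, and the
coefficient of $c^p$ involves $L_0$ only. A composition of histories is again a
history, and the loss terms are bounded. By (B2), every coefficient that adds
$m$ partons is thus bounded in modulus by a multiple of $\sigma_m$. The
$1\to m+1$ rates $a_m$ in $A_N$ and probabilities $t_m$ in $T_N$ consequently
have the form
\begin{align}
 a_m&=\eps^{m-1}\bigl[c^{m-1}v_m+O(c^{m-2})\,\sigma_m+O_c(\eps)\,\sigma_m\bigr],
 &&1\le m\le N+1,\label{eq:am}\\
 t_m&=\eps^{m}\bigl[c^{m}E^{m/2}/m!+O(c^{m-1})+O_c(\eps)\bigr]\,\sigma_m,
 &&1\le m\le N.\label{eq:tm}
\end{align}
The constants in $O_c$ may depend on $c$, and the middle term in (\ref{eq:am})
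is absent for $m=1$.

The measure $v_m$ can be found by setting $L=L_0$, which is a true branching
process. Let a parent of energy $E$ split at time zero. Evolve its daughters, and
stop every parton of energy $E'$ at time $d(E)-d(E')$ unless it has split
before. As $d$ is increasing, each parton is born before its own stopping time.
Call the resulting probability kernel $K_E$. Evolving each stopped parton for a
further time $d(E')$ brings all of them to the common time $d(E)$. By the
branching property and the absence of memory, $K_ET=e^{d(E)L_0}$ on the state of
the daughters. Hence
\begin{equation}
 (TL_0F)(E)=\bigl(L_0\,e^{d(E)L_0}F\bigr)(E)
 =\int r_{01}\,\bigl[(K_ETF)(\text{daughters})-(TF)(E)\bigr],
\end{equation}
where $d(E)$ is held fixed at the parent's value. In this case $\tilde A$ is
therefore a leading order splitting followed at once by $K_E$.

All descendants have $E'\le(1-\eta)E$. For $E>\lambda$ none of them is stopped
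before the time $c\eps\kappa$, where $\kappa=\sqrt\lambda\,(1-\sqrt{1-\eta})$.
The $m-1$ later splittings of any ordered history thus have a time volume of at
least $(c\eps\kappa)^{m-1}/(m-1)!$ available. The no-splitting probabilities are
$1+O_c(\eps)$, so
\begin{equation}
 v_m\ge\frac{\kappa^{m-1}}{(m-1)!}\,\sigma_m .
\end{equation}
Choose $c$ so large that the middle terms in (\ref{eq:am}) and (\ref{eq:tm}) are
at most half of the leading ones, for the finitely many values of $m$. Then
choose $\eps$ so small that the last terms are at most a quarter of the leading
ones. All $a_m$ and $t_m$ are now non-negative. The probability that $T_N$
leaves a parton unchanged is $1-O_c(\eps)$, which is positive as well. This
proves Theorem~\ref{thm:all}.

\section{Overview of related work}

This section places the result among earlier approaches and names the sources of
the ideas that it uses.
\begin{description}
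 \item[single emissions:] Formation time algorithms for the LPM effect were
 developed in~\cite{ZSW1,ZSW2} and refined in~\cite{KXB}. The rate in a finite
 medium was studied in~\cite{CHG}. Recent work evaluates the spectrum to all
 orders in opacity by MC integration~\cite{RC}, and the fully differential
 splitting numerically~\cite{LMS}. All of this concerns the leading order in the
 number of splitting vertices.
 \item[independent emissions:] \textsc{Martini}~\cite{Martini} and the cascade
 of~\cite{BDIM} iterate the leading order rate. As pointed out in~\cite{ACI},
 \textsc{Jewel} and \textsc{Martini} also contain heuristic models of the
 suppression due to overlaps. These are not matched to the calculated
 correction.
 \item[overlap corrections:] The NLO rates are due to Arnold and
 collaborators~\cite{AI,ACI,AGI1,AGI2}. Ref.~\cite{ACI} also illustrates the
 signed $1\to3$ rate with a device whose rate changes for a short time after
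 each emission. Ref.~\cite{AEI} uses the net rate in deterministic equations for
 the energy deposition and the one-gluon distribution. It is the closest earlier
 treatment of the NLO shower, but does not generate events.
 \item[positive weights:] Combining the virtual and the integrated real
 correction, and then exponentiating the real emission, is the idea of
 \textsc{Powheg}~\cite{Nason}. It is used here in (\ref{eq:L1}) and in the
 instantaneous cascade. On its own it does not suffice, because $R$ itself is
 negative. For recent work on positive weights in vacuum see~\cite{ESME}.
 \item[changes of scheme:] The dependence of positivity on the scheme is known
 for parton distributions~\cite{CFH,Rainaldi}. For quantum master equations,
 positivity is restored by a slippage of the initial
 conditions~\cite{SSO,GN}. Stopping the members of a branching process at
 individual times is the method of stopping lines~\cite{Jagers,Bertoin}.
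\end{description}
The new elements are the energy-dependent delay, the fact that its commutator
(\ref{eq:comm}) is positive and dominates the overlap correction, the resulting
algorithm, and the two theorems.

\section{Summary and Outlook}

Overlapping formation times do not stand in the way of a probabilistic
description of the medium-induced cascade.
\begin{itemize}
 \item The negative $1\to3$ rate belongs to one convention for the time of a
 splitting. After a delay of $c$ formation times it becomes $R+cH$, with the
 explicit positive function (\ref{eq:H}).
 \item Within this family of conventions, and under (A1) and (A2), an NLO Markov
 shower with non-negative rates exists precisely when $c\ge c_*$.
 \item The shower has a formal accuracy. Its error is $O(\alpha_s^2)$ for smooth
 multi-gluon observables, uniformly in the soft cut-off. The dependence on $c$
 is of the same order, so varying $c$ probes the missing terms.
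 \item At fixed cut-off, a sufficiently long delay gives non-negative
 probabilities at any order.
\end{itemize}

\smallskip

The accuracy is measured against the rate equation, and the result shares the
limitations of that equation. The known NLO rates refer to a thick medium and
are integrated over transverse momenta. Corrections associated with the
production of the jet, with vacuum-like radiation and with the edge of the medium
are not included. The bounds (A1) and (A2) are hypotheses on the calculated
rates, and the precise value of $c_*$ requires a numerical evaluation of $R/H$
that has not been carried out here. Whether Theorem~\ref{thm:all} can be made
uniform in the cut-off beyond NLO depends on the soft structure of rates that
have not yet been calculated.

\medskip

Within this setting, the algorithm turns the calculated overlap corrections into
unweighted events. It thereby gives access to their effect on fluctuations and
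correlations in the cascade, which the net rate alone does not determine.

\end{document}
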